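\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Pr{\mathbb{P}}
\def\P{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\fS{\mathfrak{S}}
\def\Vol{\mathrm{Vol}}
\def\ee{\mathbf{e}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\E}{\mathbb{E}}

\title[Correlations of primes and quadratic forms]{A short proof of the asymptotics for linear correlations of primes and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Bienvenu's asymptotic formula for
$$
\sum_{n\in\Z^d\cap K}\prod_{i=1}^mF_i(\psi_i(n)),
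$$
in which the linear forms $\psi_i$ have finite complexity, some of the $F_i$ are the von Mangoldt function, and the others count representations by positive definite binary quadratic forms. Like the original proof, it starts from the work of Green, Tao and Ziegler and of Matthiesen on each kind of function separately.

The difficulty is to combine the two kinds. Bienvenu does this with a common pseudorandom majorant built from truncated divisor sums. We bound each function by the product of its own local densities at the primes up to $N^{1/u}$. This loses a factor $O(2^u)$, but the fundamental lemma of the sieve evaluates the correlations of such products with an error that decays faster than any exponential in $u$. The Cauchy--Schwarz inequality then finishes the proof.
\end{abstract}
\maketitle

\section{Introduction}
The best known consequence of the work of Green, Tao and Ziegler \cite{GT,MN,GTZ} on linear equations in primes reads as follows.
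\begin{trm}
For each $k\geq 2$ there is $c_k>0$ such that the primes up to $N$ contain $(c_k+o(1))N^2/\log^kN$ arithmetic progressions of length $k$.
\end{trm}
More generally, they evaluated the correlations of the von Mangoldt function along any linear system of finite complexity. Matthiesen then did the same for the divisor function \cite{MattDiv} and for representation functions of binary quadratic forms \cite{Matt}.

These results do not cover sums in which both kinds of function occur. The functions are unbounded and the error terms come with no rate, so one cannot afford to estimate any factor trivially. Bienvenu \cite{Bien} overcame this and evaluated the mixed sums (Theorem \ref{main} below). He deduced asymptotics for certain polynomial patterns, such as the progressions $a+i(b^2+c^2)$, $0\leq i<k$, in the primes. The core of his paper is a long computation showing that the Green--Tao majorant and Matthiesen's majorant are jointly pseudorandom.

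In this paper we prove Bienvenu's theorem in full without using either majorant. We know of no earlier proof other than his. For the primes alone, Leng \cite{Leng} avoids majorants by means of the quasipolynomial inverse theorem for the Gowers norms. We need no quantitative input of that kind.

\subsection{Preliminaries}
Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, $[N]=\{1,\ldots,N\}$, and $\E$ denotes an average over a finite set. We write $\Lambda$ for the von Mangoldt function, with $\Lambda(0)=0$, and $\tau$ for the divisor function. We put $\Lambda_q(n)=\frac{q}{\phi(q)}1_{(n,q)=1}$. For a positive definite integral form $f=aX^2+bXY+cY^2$, whose discriminant is $D=b^2-4ac$, we put
$$
R_f(n)=\abs{\{z\in\Z^2: f(z)=n\}},\qquad
\rho_{f,n}(q)=\abs{\{z\in(\Z/q\Z)^2: f(z)\equiv n \bmod q\}}.
$$
A system $\Psi=(\psi_1,\ldots,\psi_m):\Z^d\to\Z^m$ of affine-linear forms has \emph{finite complexity} if the linear parts $\dot\psi_i$ are nonzero and pairwise nonproportional.

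Integrals and probabilities refer to the Haar probability measure on $\Z_p^d$ or on $\prod_p\Z_p^d$, in which $\Z^d$ is embedded diagonally.

If $K\subset[-N,N]^d$ is convex and $1\leq q\leq N$, the points within distance $O(q)$ of the boundary of $K$ have total volume $O(qN^{d-1})$; see \cite[Corollary A.2]{GT}. Tiling by cubes of side $q$ therefore gives, for any function $\theta$ of period $q$ in each variable,
\begin{equation}\label{count}
\sum_{n\in\Z^d\cap K}\theta(n)=\Vol(K)\int\theta+O(qN^{d-1}\max\abs{\theta}).
\end{equation}

\subsection{The main theorem}
The result to be proved is \cite[Theorem 1.2]{Bien}.
\begin{trm}[Bienvenu]\label{main}
Consider a system $\Psi:\Z^d\to\Z^{t+s}$ of finite complexity with linear coefficients of size at most $L$, a convex body $K\subset[-N,N]^d$ with $\Psi(K)\subset[0,N]^{t+s}$, and positive definite binary quadratic forms $f_j$ of discriminant $D_j$, for $t<j\leq t+s$. As $N\to\infty$,
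$$
\sum_{n\in\Z^d\cap K}\prod_{i=1}^{t}\Lambda(\psi_i(n))\prod_{j=t+1}^{t+s}R_{f_j}(\psi_j(n))
=\Vol(K)\prod_{j=t+1}^{t+s}\frac{2\pi}{\sqrt{-D_j}}\prod_p\beta_p+o(N^d),
$$
with
$$
\beta_p=\lim_{r\to\infty}\E_{x\in(\Z/p^r\Z)^d}\prod_{i=1}^t\Lambda_p(\psi_i(x))\prod_{j=t+1}^{t+s}\frac{\rho_{f_j,\psi_j(x)}(p^r)}{p^r}.
$$
These limits exist, their product converges, and the rate of decay in the error term depends only on $d,t,s,L$ and the $D_j$.
\end{trm}

We take from the literature the two cases that involve a single function.
\begin{trm}\label{pure}
The conclusion of Theorem \ref{main} holds
\begin{itemize}
\item when $s=0$ \textup{(Green, Tao and Ziegler: \cite[Main Theorem]{GT} with \cite{MN,GTZ})};
\item when $t=0$ and all the $f_j$ are equal \textup{(Matthiesen \cite[Theorem 1.1]{Matt})}.\footnote{Matthiesen states this for primitive forms and notes that the general case follows. Indeed, if $f=cf_0$, then $\sqrt{-D}=c\sqrt{-D_0}$, $R_f(x)=1_{c\mid x}R_{f_0}(x/c)$, and $\rho_{f,x}(q)=c^21_{c\mid x}\rho_{f_0,x/c}(q/c)$ for $c\mid q$. So it suffices to split $n$ into classes modulo $c$.}
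\end{itemize}
\end{trm}
Bienvenu draws on the same sources: he quotes \cite[Theorem 5.1]{GT} and the Gowers uniformity estimate from \cite{Matt}. We shall apply Theorem \ref{pure} only along parallelepipeds, so it too serves just as a statement of Gowers uniformity. Everything else we use is textbook material, and no result of \cite{Bien} is assumed.

\subsection{A further result given by the method}
The next theorem is stated without proof in \cite[Theorem 1.4]{Bien}, with the local factors written differently. Our argument gives it in a few extra lines.
\begin{trm}\label{divisor}
Let $\Psi$ and $K$ be as in Theorem \ref{main}, with $\Psi(K)\subset[1,N]^{t+s}$. Then
$$
\sum_{n\in\Z^d\cap K}\prod_{i=1}^{t}\Lambda(\psi_i(n))\prod_{j=t+1}^{t+s}\frac{\tau(\psi_j(n))}{\log N}=\Vol(K)\prod_p\beta_p+o(N^d),
$$
where now $\beta_p=(1-1/p)^s\int\prod_{i\leq t}\Lambda_p(\psi_i(x))\prod_{j>t}(1+v_p(\psi_j(x)))\,dx$.
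\end{trm}

\subsection{Overview of the strategy}
To each of our functions $F$ we attach two models, both products of local densities. The first, $F^\flat$, is periodic with a slowly growing period. In Section \ref{sec:main} we reduce Theorem \ref{main} to showing that one factor $F$ may be replaced by $F^\flat$.

The second model, $F^\sharp$, uses all the primes up to $N^{1/u}$, where $u$ is a large constant. An integer up to $N$ has at most $u$ other prime factors, and this gives $F\ll2^uF^\sharp$. For fixed $u$ we do not claim that $F^\sharp$ is pseudorandom. We only show that its correlations agree with those of $F^\flat$ up to $O_A(e^{-Au})$, for every $A$. This is enough, because the Cauchy--Schwarz argument of Section \ref{sec:cs} loses only a fixed power of $2^u$, and we can let $u$ grow at the end. Appendix \ref{app:local} contains the local computations and Appendix \ref{app:sieve} the sieve estimate.

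In comparison with \cite{Bien}, there are no Goldston--Y\i ld\i r\i m weights and no divisor-sum majorant, so the Fourier expansions and coprimality arguments of \cite[Appendix B]{Bien} disappear. We never divide by a local density, so we need not exclude bad residue classes, use two different moduli, or adapt the proofs in \cite{GT} to a new modulus. We also never pass to a cyclic group.

Several ingredients are borrowed. For the primes, $F^\sharp$ is the Cram\'er--Granville model. Tao and Ter\"av\"ainen \cite[Proposition 5.2]{TT} computed its correlations by the fundamental lemma, at a much lower sifting level and for use as an approximant; see also \cite[Section 4]{KMTT}. Appendix \ref{app:sieve} is a weighted form of Kubilius's model \cite{Kub}, and its tail estimate follows Erd\H{o}s \cite{Erdos} and Shiu \cite{Shiu}. Matthiesen \cite[Section 4]{MattDiv} already plays a superexponential saving against an exponential loss, inside the construction of her majorant. The Cauchy--Schwarz argument is that of the generalised von Neumann theorem \cite{GT,CFZ}. Our contribution is to use $F^\sharp$ itself as the majorant, and to compare the loss with the saving only after applying Cauchy--Schwarz.

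\section{Proof of Theorem \ref{main}}\label{sec:main}
There are finitely many possibilities for the linear part of $\Psi$, and finitely many classes of forms of each discriminant. Since $R_f$ and $\rho_f$ depend only on the class of $f$, we may fix the linear part and the forms. Implied constants may depend on them, but all estimates are uniform in $K$ and in the constant terms of $\Psi$.

\subsection{Discarding a sparse set}
On $[0,N]$ we have $\Lambda,R_f\leq N^{o(1)}$, by the divisor bound. Each $\psi_i$ takes any given value at $O(N^{d-1})$ integer points of $K$. Hence we may shrink $K$ so that all the $\psi_i$ are at least $1$ on it. For the same reason we may replace $\Lambda$ by its restriction $\Lambda'$ to the primes exceeding $\sqrt N$, both in Theorem \ref{main} and in Theorem \ref{pure}.

\begin{dfn}
A \emph{weight} is a function $F$ of one of the following two types. Its \emph{local densities} $F_q$, for $q\geq1$, are as indicated:
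$$
F=\Lambda',\quad F_q=\Lambda_q;\qquad\qquad F=\frac{\sqrt{-D}}{2\pi}R_f,\quad F_q(x)=\frac{\rho_{f,x}(q)}{q}.
$$
A \emph{configuration} consists of a system $\Psi:\Z^d\to\Z^m$ of finite complexity, a convex set $K\subset[-N,N]^d$ with $\Psi(K)\subset[1,N]^m$, and weights $F_1,\ldots,F_m$. For a configuration we put
$$
\beta_p=\lim_{r\to\infty}\int\prod_{i=1}^mF_{i,p^r}(\psi_i(x))\,dx,\qquad \fS=\prod_p\beta_p.
$$
\end{dfn}
Theorem \ref{main} now says that, for every configuration,
\begin{equation}\label{goal}
\sum_{n\in\Z^d\cap K}\prod_{i=1}^mF_i(\psi_i(n))=\fS\,\Vol(K)+o(N^d).
\end{equation}
All statements below concern an arbitrary configuration. When $\Vol(K)=0$, the set $K$ has $O(N^{d-1})$ integer points and the asymptotic formulae are trivial.

\subsection{The periodic model}
The function $F_q$ is nonnegative, has period $q$ and mean $1$, and is multiplicative in $q$. We regard $F_{p^r}$ as a function on $\Z_p$. By Lemma \ref{gauss}, for $x\neq0$ the value $F_{p^r}(x)$ is constant for large $r$, and we call this constant $F_{p^\infty}(x)$. Given exponents $r_{i,p}\in\{0,1,\ldots,\infty\}$, we define almost everywhere on $\Z_p^d$ the function
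\begin{equation}\label{Gp}
G_p(x)=\prod_{i=1}^mF_{i,p^{r_{i,p}}}(\psi_i(x)).
\end{equation}
Let $w=w(N)$ be an integer tending slowly to infinity, and put
$$
W=w!,\qquad F^\flat=F_W.
$$
The next lemma, proved in Appendix \ref{app:local}, says that the choice of exponents hardly matters.

\begin{lm}\label{local}
The limit $\beta_p$ exists, and equals $\int G_p$ when all the exponents are infinite. Moreover, uniformly in the exponents,
\begin{enumerate}
\item $\int G_p=1+O(p^{-2})$, so that $\fS$ converges and is $O(1)$;
\item $\prod_p\int G_p=\fS+o(1)$, provided that $r_{i,p}\geq v_p(W)$ for all $i$ and $p$.
\end{enumerate}
\end{lm}

\subsection{Evaluation of the main term}
Periodic factors are easily inserted into Theorem \ref{pure}.
\begin{prop}\label{periodic}
Let $I\subset[m]$ be such that the weights $F_i$ with $i\in I$ are all equal. If $w$ grows slowly enough, then
$$
\sum_{n\in\Z^d\cap K}\prod_{i\in I}F_i(\psi_i(n))\prod_{i\notin I}F_i^\flat(\psi_i(n))=\fS\,\Vol(K)+o(N^d).
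$$
\end{prop}
\begin{proof}
First let $W$ be fixed. For $a\in[W]^d$, consider the forms $n\mapsto\psi_i(Wn+a)$, $i\in I$, on the convex set $K_a=(K-a)/W$. Theorem \ref{pure}, or \eqref{count} if $I$ is empty, gives
$$
\sum_{n\in\Z^d\cap K_a}\prod_{i\in I}F_i(\psi_i(Wn+a))=\frac{\Vol(K)}{W^d}\prod_p\int\prod_{i\in I}F_{i,p^\infty}(\psi_i(Wx+a))\,dx+o_W(N^d).
$$
The factor at $p$ depends only on $a$ modulo $p^{v_p(W)}$. Multiply by $\prod_{i\notin I}F_i^\flat(\psi_i(a))$ and sum over $a$. By the Chinese remainder theorem, the result is $\Vol(K)\prod_p\int G_p+o_W(N^d)$, with $r_{i,p}=\infty$ for $i\in I$ and $r_{i,p}=v_p(W)$ for $i\notin I$. The error is still $o(N^d)$ if $w$ grows slowly enough, and Lemma \ref{local} identifies the main term.
\end{proof}
We shall use this proposition for finitely many linear parts and weights only, and we fix a function $w(N)\leq\log N$ that suits them all.

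\subsection{Reduction to a single factor}
The case $I=\emptyset$ of Proposition \ref{periodic} is \eqref{goal} with every $F_i$ replaced by $F_i^\flat$. We make these replacements one at a time. After relabelling the forms, Theorem \ref{main} is thus a consequence of the following statement.

\begin{trm}\label{reduction}
Let $g_i\in\{F_i,F_i^\flat\}$ for $i<m$, and let $g_m=F_m-F_m^\flat$. Then
$$
\Sigma:=N^{-d}\sum_{n\in\Z^d\cap K}\prod_{i=1}^mg_i(\psi_i(n))=o(1).
$$
\end{trm}

\section{Proof of Theorem \ref{reduction}}\label{sec:cs}
Let $u\geq2$ be a large parameter, which stays fixed as $N\to\infty$. From now on the $o(\cdot)$ terms may depend on $u$ and $A$, but \emph{the constants in $O(\cdot)$ and $\ll$ never depend on $u$}.
\begin{dfn}
A quantity is \emph{negligible} if, for every $A>0$ and all $u$ large enough in terms of $A$, it is $O_A(e^{-Au})+o(1)$.
\end{dfn}
A negligible quantity remains so after multiplication by $e^{O(u)}$, and the square root of its absolute value is negligible too. Since $\Sigma$ does not depend on $u$, it suffices to show that $\Sigma$ is negligible.

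\subsection{Construction of the majorant}
For any weight $F$, put
$$
y=N^{1/u},\qquad F^\sharp(n)=\prod_{p\leq y}F_{p^\infty}(n).
$$
We need two facts about this function. They are proved in Appendices \ref{app:local} and \ref{app:sieve} respectively.
\begin{lm}\label{majorant}
For $N$ large and $n\in[N]$, we have $F(n)\ll2^uF^\sharp(n)$.
\end{lm}
\begin{prop}\label{linforms}
Let $F_i^*\in\{F_i^\sharp,F_i^\flat\}$ for each $i$. For every $A>0$ and all $u$ large enough in terms of $A$,
$$
\sum_{n\in\Z^d\cap K}\prod_{i=1}^mF_i^*(\psi_i(n))=\big(\fS+O_A(e^{-Au})\big)\Vol(K)+o(N^d).
$$
\end{prop}
Set $\nu_i=\frac12(F_i^\sharp+F_i^\flat)$. By Lemma \ref{majorant}, after dividing each $g_i$ by a constant multiple of $2^u$, we may assume that
$$
\abs{g_i}\leq\nu_i\quad\text{on }[N],\qquad\text{for all }i\in[m].
$$

\subsection{A generalised von Neumann argument}
\subsubsection{Adding variables}
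Since $\Psi$ has finite complexity, $\dot\psi_i$ does not vanish identically on the kernel of $\dot\psi_j$ when $i\neq j$. So we can fix $\xi_1,\ldots,\xi_m\in\Z^d$ such that
\begin{equation}\label{xi}
\dot\psi_i(\xi_j)=0\quad\text{if and only if}\quad i=j.
\end{equation}
Let $H=\lfloor u^{-u}N\rfloor$, and let $K'$ be the set of $x\in\R^d$ such that $x+\sum_jh_j\xi_j\in K$ for all real $h_1,\ldots,h_m\in[0,H]$. This is a convex subset of $K$. Every point of $K\setminus K'$ is within $O(H)$ of the boundary of $K$, so $\Vol(K)-\Vol(K')\ll u^{-u}N^d$.

Introduce $2m$ variables $h=(h_{j,0},h_{j,1})_{j\in[m]}$. For $\omega\in\{0,1\}^m$ and any function $X(n,h)$, write
$$
\psi_{i,\omega}(n,h)=\psi_i\Big(n+\sum_{j=1}^mh_{j,\omega_j}\xi_j\Big),\qquad
\langle X\rangle=N^{-d}\sum_{n\in\Z^d\cap K'}\E_{h\in[H]^{2m}}X(n,h).
$$
Let $g_{i,\omega}$, $\nu_{i,\omega}$ and $F^\flat_{i,\omega}$ be the compositions of $g_i$, $\nu_i$ and $F_i^\flat$ with $\psi_{i,\omega}$.

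By \eqref{xi}, the form $\psi_{i,\omega}$ does not depend on $\omega_i$, $h_{i,0}$ or $h_{i,1}$. Let $\Phi$ be the system of all the $\psi_{i,\omega}$ with $\omega_i=0$. It has finite complexity: forms with different $i$ are nonproportional already in the variable $n$, and forms with the same $i$ involve different sets of $h$-variables. All these forms map $K'\times[1,H]^{2m}$ into $[1,N]$. Attaching the weight $F_i$ to $\psi_{i,\omega}$, we can therefore apply Propositions \ref{periodic} and \ref{linforms} to any subsystem of $\Phi$. As $u$ is fixed, their error terms $o(N^{d+2m})$ contribute $o(1)$ to $\langle\cdot\rangle$. Expanding the $\nu_i$, we obtain from Proposition \ref{linforms} the following fact.
\begin{itemize}
\item[$(*)$] The quantity $\langle\prod\nu_{i,\omega}\rangle$, with the product taken over any subsystem of $\Phi$, is $O(1)$. It changes by a negligible amount if some of the factors $\nu_{i,\omega}$ are replaced by $F^\flat_{i,\omega}$.
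\end{itemize}

For $0\leq j<m$, let $\Omega_j=\{0,1\}^j\times\{0\}^{m-j}$ and
$$
Q_j=\Big\langle\prod_{\omega\in\Omega_j}\prod_{i\leq j}\nu_{i,\omega}^{1/2}\prod_{i>j}g_{i,\omega}\Big\rangle.
$$
Then $\Sigma-Q_0$ is negligible. Indeed, $Q_0$ is the average over $h$ of the sum $\Sigma$ restricted to the convex set $K'+\sum_jh_{j,0}\xi_j\subset K$. We bound each omitted term by $\prod_i\nu_i(\psi_i(n))$. Applying Proposition \ref{linforms} to this set and to $K$, and subtracting, we see that the omitted terms contribute $O(u^{-u})+O_A(e^{-Au})+o(1)$.

\subsubsection{Removing $g_1,\ldots,g_{m-1}$}
Put $B_j=\prod_{\omega\in\Omega_{j-1}}\nu_{j,\omega}$ for $j\in[m]$. For $j<m$, write
$$
Q_{j-1}=\Big\langle X\prod_{\omega\in\Omega_{j-1}}g_{j,\omega}\Big\rangle,
$$
where $X$ collects the factors with $i\neq j$. The displayed product is bounded in absolute value by $B_j$, and neither it nor $B_j$ depends on $h_{j,0}$. By Cauchy--Schwarz and $(*)$,
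$$
Q_{j-1}^2\leq\langle B_j\rangle\big\langle B_j(\E_{h_{j,0}}X)^2\big\rangle=\langle B_j\rangle Q_j\ll Q_j.
$$
Here we expanded the square using $h_{j,1}$ as the second copy of $h_{j,0}$. It is therefore enough to prove that $Q_{m-1}$ is negligible.

\subsubsection{Removing the majorants}
We have $Q_{m-1}=\langle\Gamma V\rangle$, where
$$
\Gamma=\prod_{\omega\in\Omega_{m-1}}g_{m,\omega},\qquad V=\prod_{i<m}\ \prod_{\omega\in\Omega_{m-1},\ \omega_i=0}\nu_{i,\omega}.
$$
Define $V^\flat$ like $V$, with $F^\flat_{i,\omega}$ in place of $\nu_{i,\omega}$. Since $\abs{\Gamma}\leq B_m$ and $\Gamma$ does not depend on $h_{m,0}$, Cauchy--Schwarz gives
$$
\langle\Gamma(V-V^\flat)\rangle^2\leq\langle B_m\rangle\big\langle B_m(\E_{h_{m,0}}(V-V^\flat))^2\big\rangle.
$$
The last factor expands into four correlations along the whole system $\Phi$, with signs $+,-,-,+$. By $(*)$ they agree up to a negligible amount. Hence $Q_{m-1}-\langle\Gamma V^\flat\rangle$ is negligible.

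Finally, $g_m$ is a multiple of $F_m-F_m^\flat$. Expanding $\Gamma$ accordingly, we write $\langle\Gamma V^\flat\rangle$ as a multiple of a signed sum of correlations along one and the same subsystem of $\Phi$, with equally many signs of each kind. In each correlation, every factor is either $F_m$ or a periodic model. By Proposition \ref{periodic} they all have the same main term, so $\langle\Gamma V^\flat\rangle=o(1)$. This proves Theorem \ref{reduction}, and hence Theorem \ref{main}, subject to the two appendices. \qed

\subsection{Proof of Theorem \ref{divisor}}
Admit $F=\tau/\log N$ as a third type of weight, with $F_q(x)=\rho_{XY,x}(q)/q$. Apart from the bound $F\leq N^{o(1)}$, the nature of the weights enters our argument only through Lemma \ref{gauss}, Lemma \ref{majorant} and Theorem \ref{pure}.

For the form $XY$, the Gauss sums in the proof of Lemma \ref{gauss} equal $p^{-j}$ at every prime. So that lemma holds, and $F_{p^\infty}(x)=(1-1/p)(1+v_p(x))$. Lemma \ref{majorant} follows from $\tau(n)\leq2^u\prod_{p\leq y}(1+v_p(n))$ and Mertens' theorem. The analogue of Theorem \ref{pure} is the case $t=0$ of Theorem \ref{divisor}. This is \cite[Main Theorem]{MattDiv}, applied after freezing any variable on which no form depends. \qed

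\appendix
\section{Analysis of the local densities}\label{app:local}
\begin{lm}\label{gauss}
For each weight $F$ there is a constant $C\geq1$ with the following properties. For all primes $p$, all $r\geq0$ and all nonzero $x\in\Z_p$, writing $v=v_p(x)$, we have
$$
F_{p^r}(x)=F_{p^{\min(r,v+3)}}(x),\qquad\abs{F_{p^r}(x)-1}\leq C(v+1/p).
$$
If $p>C$, then $F_{p^r}$ is constant on $\Z_p^\times$. Consequently all this holds for $r=\infty$ as well.
\end{lm}
\begin{proof}
This is clear for $\Lambda'$, as $\Lambda_{p^r}=\Lambda_p$ for $r\geq1$. Let $F$ come from a form $f$, and write $\ee(x)=\exp(2\pi ix)$. Orthogonality gives $F_{p^r}=1+A_1+\cdots+A_r$, where
$$
A_j(x)=\sum_{b\in(\Z/p^j\Z)^\times}\gamma_j(b)\,\ee(-bx/p^j),\qquad \gamma_j(b)=\E_{z\in(\Z/p^j\Z)^2}\ee(bf(z)/p^j).
$$
The Hessian matrix of $f$ has determinant $-D$, so its kernel modulo $p^j$ has at most $\abs D$ elements. Squaring and differencing gives $\abs{\gamma_j(b)}^2\leq\abs Dp^{-2j}$, whence $\abs{A_j}\leq\abs D^{1/2}$. Next, $\gamma_j(b)$ is unchanged when $b$ is multiplied by the square of a unit. Every unit congruent to $1$ modulo $p^3$ is a square, so $\gamma_j(b)$ depends only on $b$ modulo $p^3$. Summing over each class of $b$ modulo $p^3$ shows that $A_j(x)=0$ for $j>v+3$. This proves the identity, and also the inequality for the finitely many $p\mid2D$.

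For $p\nmid2D$, let $\chi(p)=\big(\frac Dp\big)$. Diagonalising $f$ and using the classical value of the quadratic Gauss sum \cite[(3.38)]{IK}, we get $\gamma_j(b)=\chi(p)^jp^{-j}$. Thus
\begin{equation}\label{Aj}
A_j(x)=\chi(p)^j\big(1_{j\leq v}-p^{-1}1_{j\leq v+1}\big),
\end{equation}
from which the remaining assertions follow.
\end{proof}

We record the consequences for the functions $G_p$ of \eqref{Gp}, uniformly in the exponents. Take one $C$ that serves for all of $F_1,\ldots,F_m$. Fix $p_0\geq\max(C,2m)$ such that the $\dot\psi_i$ are nonzero and pairwise nonproportional modulo every $p>p_0$. Put
$$
P(x)=\prod_{p\leq p_0}p\cdot\prod_{i=1}^m\psi_i(x),\qquad k_p=k_p(x)=v_p(P(x)).
$$
The first factor ensures that $k_p\geq1$ for $p\leq p_0$, which lets us treat all primes alike. By Lemma \ref{gauss}, and since $k+3\leq4k$ for $k\geq1$,
\begin{gather}
G_p\text{ is constant on }\{k_p=0\},\text{ and }G_p1_{k_p=k}\text{ has period }p^{4k}\text{ for }k\geq1;\label{period}\\
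G_p\leq(1+C/p)^m(1+Ck_p)^m.\label{size}
\end{gather}
We also have
\begin{equation}\label{tail}
\Pr(k_p>m(j-1))\ll p^{-j}\qquad\text{for }j\geq1.
\end{equation}
Indeed, this event forces some $\psi_i(x)$ to be divisible by $p^j$ if $p>p_0$, and by $p^{j-1}$ if $p\leq p_0$. On the other hand, $\Pr(p^j\mid\psi_i(x))\ll p^{-j}$ for all $p$ and $j$, because $\dot\psi_i$ is fixed and nonzero.

\begin{proof}[Proof of Lemma \ref{local}]
Fix $p$ and suppose that $r_{i,p}\geq r$ for all $i$. Making all the exponents infinite changes $G_p$ only where $k_p>r-3$. By \eqref{size} and \eqref{tail}, the change in $\int G_p$ tends to $0$ uniformly as $r\to\infty$. This proves the assertion about $\beta_p$. Since $v_p(W)\to\infty$ for each $p$, it also shows that (2) follows from (1).

For $p\leq p_0$, part (1) follows from \eqref{size} and \eqref{tail}. For $p>p_0$, the variables $\psi_i(x)$ are uniform on $\Z_p$ and pairwise independent. Write the $i$th factor of $G_p$ as $1+\eta_i$. Then $\int\eta_i=0$, and Lemma \ref{gauss} gives $\int\abs{\eta_i}^\kappa\ll1/p$ for $1\leq\kappa\leq m$. For $I\subset[m]$ with $\abs I\geq2$, comparison with the two largest factors gives
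$$
\prod_{i\in I}\abs{\eta_i}\leq\sum_{i<j}\abs{\eta_i\eta_j}^{\abs I/2}.
$$
By pairwise independence, the integral of the right-hand side is $O(p^{-2})$. Expanding $\prod_i(1+\eta_i)$ now yields (1).
\end{proof}

For quadratic forms, Lemma \ref{majorant} is a weak consequence of Siegel's mass formula \cite{Siegel}. A direct proof is short, so we give one.

\begin{proof}[Proof of Lemma \ref{majorant}]
If $F=\Lambda'$ and $F(n)\neq0$, then $n$ is a prime exceeding $y$. In this case $F^\sharp(n)=\prod_{p\leq y}(1-1/p)^{-1}\geq\log y\geq F(n)/u$.

Now let $F$ come from $f=aX^2+bXY+cY^2$. Let $\cO$ be the ring of integers of $\Q(\sqrt D)$, and $\cO_p=\cO\otimes\Z_p$. The map $(X,Y)\mapsto aX+\frac12(b+\sqrt D)Y$ identifies $\Z^2$ with a subgroup $M$ of finite index in $\cO$, and $af$ with the norm. Let $I_p$ be the number of distinct ideals $\alpha\cO_p$, as $\alpha$ runs over the elements of $M$ of norm $an$. An ideal of $\cO$ is determined by its localisations and has at most six generators, so
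$$
R_f(n)\leq6\prod_pI_p.
$$
Write $v=v_p(n)$. If $p\nmid2aD$, then $I_p$ is at most the number of ideals of norm $p^v$. With \eqref{Aj}, this gives
\begin{equation}\label{Ip}
I_p\leq\sum_{j=0}^v\chi(p)^j=\Big(1-\frac{\chi(p)}p\Big)^{-1}F_{p^\infty}(n).
\end{equation}

If $p\mid2aD$, fix $\kappa\geq1$ with $p^\kappa\cO_p\subset M\otimes\Z_p$. For $r>v$, let $U$ be the subgroup of $1+p^\kappa\cO_p$ on which the norm is $1$ modulo $p^{r-v}$. Its index is at most $p^{r-v}$. For each $\alpha$ as above, the set $\alpha U$ lies in $M\otimes\Z_p$, has measure $\gg p^{-v}p^{v-r}=p^{-r}$, and consists of solutions of $f\equiv n\bmod p^r$. Distinct ideals give disjoint sets, and the set of all solutions has measure $p^{-r}F_{p^r}(n)$. Taking $r$ large, we get $I_p\ll F_{p^\infty}(n)$.

Finally, $n$ has at most $u$ prime factors exceeding $y$, counted with multiplicity, so $\prod_{p>y}I_p\leq2^u$ by \eqref{Ip}. Altogether,
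$$
F(n)\ll2^uF^\sharp(n)\prod_{p\leq y,\ p\nmid2aD}\Big(1-\frac{\chi(p)}p\Big)^{-1}.
$$
The last product is bounded, since $\chi$ is a nonprincipal Dirichlet character and so $\sum_p\chi(p)/p$ converges.
\end{proof}

\section{Verification of the linear forms estimate}\label{app:sieve}
Here we prove Proposition \ref{linforms}. We use the following case of the fundamental lemma of sieve theory \cite[Theorem 18.11]{Kou}.
\begin{lm}\label{fundamental}
Let $\P$ be a set of primes not exceeding $y$, and let $\delta$ be a multiplicative function with $0\leq\delta(p)\leq\min(m/p,1/2)$ for $p\in\P$. Let $n$ run over a finite set, with numbers $\theta(n)\geq0$ and positive integers $P(n)$ attached. Suppose that, for some $X\geq0$ and all squarefree $\ell$ composed of primes of $\P$,
$$
\sum_{n:\ \ell\mid P(n)}\theta(n)=X\delta(\ell)+E_\ell.
$$
Then for any $\sigma\geq1$, the sum of $\theta(n)$ over those $n$ for which $P(n)$ has no prime factor in $\P$ is
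$$
\big(1+O_m(\sigma^{-\sigma/2})\big)X\prod_{p\in\P}(1-\delta(p))+O\Big(\sum_{\ell\leq y^\sigma}\abs{E_\ell}\Big).
$$
\end{lm}

\noindent\textbf{Notation for the proof.} We keep $P$ and $k_p$ from Appendix \ref{app:local}, and take $N$ so large that $y\geq w$. Choose $r_{i,p}=\infty$ if $F_i^*=F_i^\sharp$ and $p\leq y$, and $r_{i,p}=v_p(W)$ otherwise. Put
$$
T=N^{1/30},\qquad G_{\leq z}=\prod_{p\leq z}G_p,\qquad S_z=\prod_{p\leq z}p^{k_p},\qquad u_z=\frac{\log N}{\log z}.
$$
Thus $S_z$ is the $z$-smooth part of $P$, and $u_y=u$. The variable $n$ always ranges over $\Z^d\cap K$, and $q$ denotes a prime. We have $G_p=1$ for $p>y$, so by Lemma \ref{local} it suffices to show that
\begin{equation}\label{sievegoal}
\sum_nG_{\leq y}(n)=\Big(\int G_{\leq y}+O_A(e^{-Au})\Big)\Vol(K)+o(N^d).
\end{equation}
We first compare the two sides when the smooth part is prescribed and small.

\medskip
\noindent\textbf{Claim 1.} For $z\leq y$ and any positive integer $a\leq T^2$,
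$$
\sum_{n:\ S_z(n)=a}G_{\leq z}(n)=\big(1+O_A(e^{-Au})\big)\Vol(K)\int_{S_z=a}G_{\leq z}+O(N^{d-1/2}).
$$
\begin{proof}
We may assume that $S_z$ takes the value $a$. Then the set $\P$ of primes $p\leq z$ not dividing $a$ contains no prime up to $p_0$. By \eqref{period},
$$
G_{\leq z}1_{S_z=a}=\theta\prod_{p\in\P}1_{p\nmid P}
$$
for a function $\theta\geq0$ of period $a^4$. By \eqref{size}, we have $\theta\leq(\tau(a)\log N)^{O(1)}=N^{o(1)}$. For squarefree $\ell$ composed of primes of $\P$, let $\delta(\ell)=\Pr(\ell\mid P)$. This is multiplicative, and $\delta(p)\leq m/p\leq1/2$. Since $\ell$ is coprime to $a$, formula \eqref{count} gives
$$
\sum_{n:\ \ell\mid P(n)}\theta(n)=\delta(\ell)\Vol(K)\int\theta+O(a^4\ell N^{d-1+o(1)}).
$$
Apply Lemma \ref{fundamental} with $\sigma=u/30$, so that $y^\sigma=T$ and $\sigma^{-\sigma/2}\ll_Ae^{-Au}$. The main term is the one claimed, and the remainders sum to at most $T^{10}N^{d-1+o(1)}\ll N^{d-1/2}$.
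\end{proof}

Next, Rankin's trick shows that large smooth parts contribute little to the integral.

\medskip
\noindent\textbf{Claim 2.} Let $B\geq1$. For $z$ and prime $q$ in the range $[e^{60mB},y]$,
$$
\int_{S_z>T}G_{\leq z}\ll_Be^{-Bu_z},\qquad\int_{S_q>T,\ k_q\geq1}G_{\leq q}\ll_B\frac{e^{-Bu_q}}q.
$$
\begin{proof}
Let $\lambda=30B/\log z$, so that $\lambda m\leq1/2$ and $T^{-\lambda}=e^{-Bu_z}$. Let $p\leq z$. Splitting into the ranges $m(j-1)<k_p\leq mj$ and using \eqref{size} and \eqref{tail}, we find
\begin{equation}\label{moment}
\int k_pp^{\lambda k_p}G_p\ll\sum_{j\geq1}j^{m+1}p^{(\lambda m-1)j}\ll p^{\lambda m-1}\ll_B\frac1p.
\end{equation}
Since $p^{\lambda k}\leq1+\lambda kp^{\lambda k}\log p$, this and Lemma \ref{local} give
$$
\int p^{\lambda k_p}G_p\leq1+O(p^{-2})+O_B\Big(\frac{\log p}{p\log z}\Big).
$$
By Mertens' estimate $\sum_{p\leq z}(\log p)/p\ll\log z$, the product of these integrals over any set of primes up to $z$ is $O_B(1)$. The first bound now follows from $1_{S_z>T}\leq T^{-\lambda}\prod_{p\leq z}p^{\lambda k_p}$. For the second, argue in the same way with $z=q$, and use \eqref{moment} for the factor at $q$.
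\end{proof}

Sum Claim 1 with $z=y$ over $a\leq T$, and complete the integral by the first bound of Claim 2. This shows that the points with $S_y(n)\leq T$ produce the right-hand side of \eqref{sievegoal}. It remains to bound the contribution of the others.

\medskip
\noindent\textbf{Claim 3.} If $u$ is large enough in terms of $A$, then
$$
\sum_{n:\ S_y(n)>T}G_{\leq y}(n)\leq O_A(e^{-Au})\Vol(K)+o(N^d).
$$
\begin{proof}
First discard those $n$ for which some $\psi_i(n)$ is divisible by a prime power $p^j>y^2$ with $p\leq y$. At most $y\cdot N/y^2$ integers in $[N]$ have such a divisor, so we discard $O(N^d/y)$ points. By \eqref{size} and the divisor bound, $G_{\leq y}(n)\leq N^{o(1)}$. Hence these points contribute $o(N^d)$.

Each remaining $n$ satisfies $p^{k_p(n)}\leq y^{2m+1}$ for all $p\leq y$. Let $q\leq y$ be the least prime with $S_q(n)>T$. Then $q\mid S_q(n)$, and
$$
T<S_q(n)\leq Ty^{2m+1}\leq T^2
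$$
for large $u$. As $P(n)\ll N^m$, we have $\sum_{p>q}k_p(n)\ll u_q$. Mertens' estimate gives $\sum_{q<p\leq N}1/p\ll u_q$. So \eqref{size} implies
\begin{equation}\label{rough}
G_{\leq y}(n)\leq e^{C'u_q}G_{\leq q}(n),
\end{equation}
with a constant $C'$ that depends on neither $A$ nor $u$.

Put $B=A+C'+1$. From $y^{u/30}=T<S_q(n)\leq y^{(2m+1)q}$ we get $q\gg u$. Hence $q\geq e^{60mB}$ once $u$ is large enough. In particular Claim 2 applies to $q$, and $e^{C'u_q}\leq T$.

Now group the points $n$ according to the value $a=S_q(n)\in(T,T^2]$, which determines $q$ as its largest prime factor. Apply \eqref{rough}, then Claim 1 with $z=q$, then the second bound of Claim 2. The total is
$$
\ll_A\Vol(K)\sum_{q\leq y}\frac{e^{-(A+1)u_q}}q+T^3N^{d-1/2}.
$$
The last term is $o(N^d)$. Since $u_q\geq u$ and $e^{-u_q}\leq1/u_q$, the sum over $q$ is at most
$$
e^{-Au}\sum_{q\leq N}\frac{\log q}{q\log N}\ll e^{-Au}.\qedhere
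$$
\end{proof}
This establishes \eqref{sievegoal} and Proposition \ref{linforms}, and completes the proof of Theorem \ref{main}.

\end{document}
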